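\documentclass[twocolumn,aps,floatfix,amsmath,amssymb,pre]{revtex4-1}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\e}[1]{\langle {#1}\rangle}
\newcommand{\st}{\text{st}}
\newcommand{\GE}{\Gamma_{\!\text{E}}}

\begin{document}
\title{Exact strong-disorder correlation exponents of spin-1 random Heisenberg chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the critical point between the gapless Haldane phase and the
random-singlet phase of the spin-1 random Heisenberg chain with the
strong-disorder renormalization group. Earlier analytical work identified each
average correlation function with the probability that two spins end up in a
common cluster. We show that this identification fails here. Mergers of
effective spins reduce the correlations by Clebsch--Gordan factors, which
accumulate to a power of the distance. Keeping these factors, we solve the flow
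equations and find $\eta_{\st}=\frac43(1-1/\sqrt3)$ for the string order,
$\eta_1=\frac43(1-1/\sqrt6)$ for the end-to-end correlations and $\eta=16/9$
for the bulk correlations. These values replace the previous predictions
$0.5093$, $2/3$ and $4/3$, which we recover as zeroth-moment limits. We also
determine the exponents of all positive moments, the scaling distribution of
the end-to-end correlations, and the spin exponents at the multicritical points
of higher-spin chains. The results rest on the same fixed-point hypothesis as
the earlier predictions. Published finite-size data do not yet confirm them,
and we propose a direct test.
\end{abstract}
\maketitle

\section{Introduction}

Quenched disorder can drive a quantum chain to an infinite-randomness fixed
point, where the strong-disorder renormalization group (SDRG) is expected to be
asymptotically exact~\cite{MDH,Fisher}. The standard example is the
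random-singlet (RS) phase of the spin-1/2 Heisenberg chain. There two distant
spins either form a singlet or are almost uncorrelated. An average correlation
function is then proportional to a probability, and all its positive moments
decay with one exponent.

The spin-1 chain has in addition a Haldane phase with string
order~\cite{Haldane,Nijs}, which gives way to an RS phase at a finite disorder
strength. Hyman and Yang~\cite{Hyman} found the fixed point of this transition,
and their count of active spins gives the string exponent $\eta_{\st}=2/3$.
Monthus, Golinelli and Jolic{\oe}ur~\cite{Monthus} instead equated the string
order with the connectivity of valence-bond clusters. Their result,
$\eta_{\st}=2(3-\sqrt5)/3\approx0.5093$, has been the accepted value since.
Damle and Huse~\cite{DH} placed the transition in a series of
permutation-symmetric fixed points $\mathcal P_n$, as the case $n=3$.

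Tsai, Chen and Lin~\cite{Tsai} estimated the critical exponents with a
tensor-network version of the SDRG (tSDRG). These included the bulk and
end-to-end spin exponents $\eta$ and $\eta_1$, for which they had no prediction
to compare with. Lin, Chen and Lin~\cite{Lin26} have recently derived
$\eta=4/n$ and $\eta_1=2/n$ at $\mathcal P_n$ from the probability that two
spins are decimated into the same singlet, following work of Hoyos and Miranda
on SU($N$) chains~\cite{Hoyos}.

All these predictions assume that spins in a common cluster have a correlation
of order one. In this paper we calculate the expectation values themselves. For
$n\ge3$ a spin takes part in about $\ln r$ mergers before it meets a partner at
distance $r$, and each merger costs a fixed factor. The correlation within a
cluster therefore decays as a power of $r$, and all three exponents change. We
determine them exactly within the SDRG (Table~\ref{tab}).

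\section{The model}
\label{sec:model}

We consider the Hamiltonian
\be
 \mathcal H=\sum_i J_i\,\vec S_i\cdot\vec S_{i+1}
 \label{eq:H}
\ee
with independent antiferromagnetic couplings, for example with density
$\pi_\delta(J)=\delta^{-1}J^{-1+1/\delta}$ on $(0,1]$. For $S=1$ the
transition occurs at a disorder strength $\delta_c$. The observables are the
bulk correlation $C(r)=|\e{\vec S_j\cdot\vec S_{j+r}}|$, the end-to-end
correlation $C_1(L)=|\e{\vec S_1\cdot\vec S_L}|$ of an open chain, and the
string correlation
\be
 O^z(r)=\Big\langle (iS^z_j)\prod_{j<l<j+r}R_l\;(iS^z_{j+r})\Big\rangle ,
 \quad R_l=e^{i\pi S^z_l}.
 \label{eq:O}
\ee
By Marshall's sign rule~\cite{Marshall}, $C$ is the usual staggered
correlation. We define exponents for the disorder-averaged moments of order
$q>0$ by
\begin{gather}
 \overline{C^q}\sim r^{-\eta(q)},\qquad
 \overline{C_1^q}\sim L^{-\eta_1(q)},\nonumber\\
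 \overline{(O^z)^q}\sim r^{-\eta_{\st}(q)} .
\end{gather}
An exponent without an argument refers to $q=1$.

At low energy the chain is described by domain walls~\cite{DH}. A domain has
type $a\in\{0,\dots,2S\}$ if it carries $a$ valence bonds on the even links.
For $S=1$, type 1 is the Haldane state. A wall $(a|b)$ carries spin
$s_{ab}=|a-b|/2$, and each domain acts as a bond between its two walls. The
strongest bond, of magnitude $\Omega$, is decimated first. If its walls are
$(a|b)$ and $(b|c)$, they are projected onto total spin $|a-c|/2$. There are
two cases.
\begin{description}
\item[Singlet, $a=c$] Both walls disappear. The three domains become one, with
$|\tilde J|=|J_{\text{left}}J_{\text{right}}|/\Omega$.
\item[Merger, $a\ne c$] The walls become one wall $(a|c)$, and the neighboring
couplings keep their magnitudes.
\end{description}
The successive projections define the SDRG ground state, which is a tree tensor
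network.

At $\mathcal P_n$, $n$ domain types are statistically equivalent. We put
$k=n-1$, so that $k=2$ for the spin-1 transition. We start from an effective
chain that is already at this fixed point. Its walls sit at integer positions,
each domain type is chosen uniformly among the $k$ types that differ from the
preceding one, and the $|J_i|$ are independent with density $\pi_{\delta_0}$.
The width $\delta_0$ drops out in the variables
\be
 \Gamma=1+\frac{\ln(1/\Omega)}{k\delta_0},\qquad
 \zeta=\frac{\ln(\Omega/|J|)}{k\delta_0}.
\ee
An open chain~(\ref{eq:H}) of even length has no valence bonds on its two
missing links. We therefore bound an open effective chain by inert domains of
type 0.

The moments are calculated below for the SDRG ground state of this ensemble,
without further approximation. To apply the results to Eq.~(\ref{eq:H}) we
assume, as do Refs.~\cite{Hyman,Monthus,DH,Lin26}, that the critical chain
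flows to this fixed point and that the SDRG is asymptotically exact there. This
hypothesis is not a theorem, but it is supported by the usual power counting.
The rules omit numerical prefactors in the couplings, which shift $\zeta$ by
$O(1)$ against a width of order $\Gamma$. They also omit corrections to
operators of relative size $|J|/\Omega$, whose mean is $O(1/\Gamma)$.
Decimations reach a given operator at a rate $O(1/\Gamma)$. Both omissions thus
enter its flow at the integrable order $\Gamma^{-2}$ and should affect only
amplitudes. The factors that we keep enter at order $1/\Gamma$.

\section{Strong-disorder renormalization of operators}

\subsection{Projection rules}
\label{sec:rules}

When spins $s_1$ and $s_2$ merge into $\tilde s$, the Wigner--Eckart theorem
gives $\vec S_1\to\alpha\,\vec{\tilde S}$, with
\be
 \alpha=\frac{s_1}{\tilde s},\qquad \frac{s_1+1}{\tilde s+1},\qquad
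 -\frac{s_1}{\tilde s+1}
 \label{eq:alpha}
\ee
for $\tilde s=s_1+s_2$, $s_1-s_2$ and $s_2-s_1$, respectively. These
coefficients are familiar from the renormalization of
couplings~\cite{Westerberg,Monthus}. We use the normalized spins
$\vec e=\vec S/\sqrt{s(s+1)}$, put $u_{ab}=\sqrt{s_{ab}/(s_{ab}+1)}$, and
define
\be
 \kappa_a(b,c)=
 \begin{cases}
 \min\big(\frac{u_{ab}}{u_{ac}},\frac{u_{ac}}{u_{ab}}\big), &(b-a)(c-a)>0,\\
 u_{ab}\,u_{ac}, &(b-a)(c-a)<0 .
 \end{cases}
 \label{eq:kappa}
\ee
By Eq.~(\ref{eq:alpha}), a merger that turns $(a|b)$ into $(a|c)$ multiplies
$\vec e$ by $\pm\kappa_a(b,c)$. Note that $\kappa_a(b,c)<1$ for $b\ne c$.

We call the position of an operator a \emph{mark}. A singlet that contains just
one of the two marked spins makes their correlation vanish. The marks
\emph{meet} when they lie on walls $(b|a)$ and $(a|c)$ and the bond between
these walls is decimated. In the retained multiplet $\vec S_1\cdot\vec S_2$
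equals $s_1s_2$ for a ferromagnetic bond and $-s_{\min}(s_{\max}+1)$ for an
antiferromagnetic one. Hence the meeting factor is
$|\vec e_1\cdot\vec e_2|=\kappa_a(b,c)$. Later steps do not change this number.

For the string we take $S=1$. The renormalized string is the product of $R$
over all walls between its two endpoints. A \emph{site endpoint} is a factor
$iS^z$ on a spin-1 wall, as in Eq.~(\ref{eq:O}). At a \emph{bond endpoint} the
product simply stops inside a Haldane domain. Write $\vec s$ for a spin-1/2, so
that $R=2is^z$. The following list covers every decimation for the left
endpoint. The right endpoint obeys the mirror image.
\begin{description}
\item[(i)] If neither the decimated bond nor its walls carry an endpoint, the
string keeps its form, because $R_1R_2=\tilde R$ for a merger and $R_1R_2=1$
for a singlet.
\item[(ii)] If a site endpoint merges with a spin-1/2, it becomes a bond
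endpoint in the adjacent Haldane domain, \emph{with a factor $2/3$}. For a
spin-1/2 on the left, outside the string,
\be
 iS^z\to\tfrac43\,i\tilde s^z=\tfrac23\tilde R .
\ee
For a spin-1/2 on the right, inside the string,
\be
 (iS^z)(2is^z)\to-\tfrac23\,\vec S\cdot\vec s=\tfrac23 ,
\ee
since a rank-two tensor vanishes on a doublet.
\item[(iii)] If a bond with an endpoint is decimated in a merger, then
$2is^z\to i\tilde S^z$. This is a site endpoint, with factor 1.
\item[(iv)] If the bond or one of its walls carries a single endpoint and a
singlet is formed, the result is zero. Indeed $s^z$, $S^z_1$ and $S_1^zR_2$
(with $s_2=1$) are odd under a $\pi$ rotation about the $x$ axis.
\end{description}
A spin-1 wall never borders a Haldane domain, so two endpoints can meet in only
three ways. Two bond endpoints meet through a singlet that joins their domains,
with factor 1. A site endpoint meets a bond endpoint through rule (ii), with
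factor $2/3$. Two site endpoints form a singlet, with factor
$-\e{S_1^zS_2^z}=2/3$. All factors are nonnegative, so $O^z\ge0$.

A small example shows why cluster membership is not enough. Take two neighboring
spins 1 that are to form a singlet. Before they do, merge the left one with a
spin-1/2 on its left, and merge the resulting doublet with another spin-1/2
back into a spin 1. This multiplies $C$ and $O^z$ by
$\frac43\cdot\frac12=\frac23$. After $m$ repetitions the two spins still belong
to one singlet and one valence-bond cluster, but both correlations are reduced
by $(2/3)^m$.

\subsection{Flow equations}

We follow lengths by generating functions, adapting the method of
Refs.~\cite{Fisher,FY}. At scale $\Gamma$ each active wall or bond occupies a
block of initial bonds. Neighboring blocks influence each other only if an
outermost coupling of a bond block is decimated, or if a singlet forms at the
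edge of a wall block. Either event would have destroyed the given partition.
The probability of a renormalized configuration is therefore a product over its
blocks.

Give each initial bond a factor $z$ in addition to its probability, which
includes $1/k$ for its type. Let $W$ be the total weight of blocks that reduce
to a wall between two given types. Let $B(\zeta)$ be the weight density of
blocks that reduce to a bond of a given type, and $B_0=B(0)$. A weight refers
only to the interior of a block, so there is no loss except through $\zeta=0$:
\begin{align}
 \partial_\Gamma B&=\partial_\zeta B+kB_0W^2\,B*B,\nonumber\\
 \partial_\Gamma W&=(k-1)B_0W^2 .
\end{align}
Here $*$ is convolution in $\zeta$, and $k$ and $k-1$ count the types of the
eliminated domain. At $\Gamma=1$ we have $B=ze^{-k\zeta}$ and $W=1$.

The solution has the form $B=B_0e^{-v\zeta}$. With $y=B_0W$, and a prime for
$d/d\Gamma$,
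\be
 B_0'=-vB_0,\quad v'=-ky^2,\quad W'=(k-1)yW .
 \label{eq:ode}
\ee
It follows that $(v+y)'=-y(v+y)$ and $(v-ky)'=ky(v-ky)$. We introduce
\begin{gather}
 \tau=\int_1^\Gamma y\,d\Gamma,\qquad \rho=e^\tau,\nonumber\\
 x=x_0\rho^n,\qquad x_0=\frac{k(1-z)}{k+z} .
\end{gather}
Then $v+y=(k+z)/\rho$ and $v-ky=k(1-z)\rho^k$, so that
\begin{gather}
 W=\rho^{k-1},\qquad v=\frac{(k+z)(k+x)}{n\rho},\label{eq:sol}\\
 \rho'=\rho y=1-\frac{1-z}{n}\,(1+k\rho^n).\label{eq:rho}
\end{gather}
For $0<z<1$, $x$ grows from $x_0$ to 1 as $\Gamma\to\infty$. At $z=1$ we
recover the fixed point of Ref.~\cite{DH}:
\be
 \rho=\Gamma,\quad y=\frac1\Gamma,\quad v=\frac k\Gamma,\quad
 B_0=\Gamma^{-k}.
\ee
The first bond of a half-infinite chain is decimated at the rate $v=k/\Gamma$,
so it is still active with probability $\Gamma^{-k}$. A block between two
active bonds of given types thus occurs at a given place in the infinite chain
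with probability $\Gamma^{-2k}/(nk)$ times its weight at $z=1$. For a single
wall this yields the known wall density $\Gamma^{-n}$.

\subsection{From energy scales to distances}
\label{sec:dist}

The weight of a marked block includes a sum over the initial position of the
mark, and the $q$th power of the factor accumulated by the mark. Until they
meet, two marks occupy disjoint blocks. Pairs that meet at scale $\Gamma$
therefore have the generating function
\be
 T(\Gamma,z)=\frac{\Gamma^{-2k}B_0}{nk}\sum
 M_{\text{left}}\,(\text{meeting factor})^q\,M_{\text{right}} ,
 \label{eq:T}
\ee
where the $M$ are marked weights and the sum runs over the types of domains and
marks. At $z=1$, $T\,d\Gamma$ is the contribution of these pairs to
$\sum_r\overline{G^q}(r)$, for $G=C$ or $O^z$.

Such pairs have $r$ of order $\Gamma^n$. More precisely, we prove in the
Appendix that
\begin{multline}
 T(\Gamma,1)\asymp\Gamma^{n(1-\theta)-1}\\
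 \Longrightarrow\quad
 \frac1{r_0}\sum_{r_0\le r\le Kr_0}\overline{G^q}(r)\asymp r_0^{-\theta}
 \label{eq:conv}
\end{multline}
for a fixed constant $K$ and all large $r_0$. The sign $\asymp$ means that the
ratio stays between two positive constants. Our bulk power laws hold in this
sense.

\section{Analytical results}

\subsection{String order parameter}

Here $k=2$, and we put $g=(2/3)^q$. Let $U$ be the weight of a spin-1 wall with
a site endpoint. Let $D(\zeta)$ be the weight of a Haldane bond with a bond
endpoint, taken together with its two walls and for given outer domain types.
Rules (i)--(iv) give
\begin{align}
 \partial_\Gamma D&=\partial_\zeta D+2yD+4y^2e^{-v\zeta}*D
   +2gy^2Ue^{-v\zeta},\nonumber\\
 \partial_\Gamma U&=D(0).
 \label{eq:D}
\end{align}
The term $2yD$ describes a merger at either wall. The convolution describes a
singlet at either wall, with two choices for the eliminated domain. The last
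term is rule (ii) acting from either side, and the second equation is rule
(iii). For a string between initial spin-1 sites, $D=0$ and $U=1$ at
$\Gamma=1$.

The equations close under
\be
 D=W^2B_0\Big(h_0+h_1\frac\zeta\Gamma\Big)e^{-v\zeta},\qquad U=Wh_2 .
\ee
The terms in $\zeta^2e^{-v\zeta}$ cancel because $v'=-2y^2$. Using
$(W^2B_0)'=(2y-v)W^2B_0$ and writing $\gamma=\Gamma y$, we are left with
\be
 \Gamma\frac{d}{d\Gamma}
 \begin{pmatrix}h_0\\h_1\\h_2\end{pmatrix}=
 \begin{pmatrix}0&1&2g\gamma\\2\gamma^2&1&0\\ \gamma&0&-\gamma\end{pmatrix}
 \begin{pmatrix}h_0\\h_1\\h_2\end{pmatrix}.
 \label{eq:h}
\ee
At $z=1$ we have $\gamma=1$. The matrix is then constant and irreducible, with
nonnegative off-diagonal elements. By the Perron--Frobenius theorem all $h_j$
grow as $\Gamma^\phi$, where $\phi$ is the largest root of
\be
 \phi^3-(3+2g)\phi-2(1-g)=0 .
 \label{eq:cubic}
\ee
This holds for every nonzero nonnegative initial vector, so the initial form of
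the endpoints is immaterial.

With $\bar D=\int D\,d\zeta$, the three kinds of meeting give
\be
 T=\frac{B_0}{6\Gamma^4}\,\big(8\bar D^2+8g\bar DU+2gU^2\big).
\ee
At $z=1$ both $\bar D$ and $U$ grow as $\Gamma^{1+\phi}$, so
$T\asymp\Gamma^{2\phi-4}$. Equation~(\ref{eq:conv}) yields
\be
 \eta_{\st}(q)=\tfrac23(3-\phi).
\ee
For the average, $g=2/3$, the cubic factorizes as
$(\phi+2)(3\phi^2-6\phi-1)=0$. Hence $\phi=1+2/\sqrt3$ and
\be
 \eta_{\st}=\frac43\Big(1-\frac1{\sqrt3}\Big)\approx0.5635 .
\ee
In the Haldane phase the string order vanishes as
$(\delta_c-\delta)^{2\beta}$. The usual scaling relation
$2\beta=\nu\eta_{\st}$, with $\nu=6/(\sqrt{13}-1)$ from Ref.~\cite{Hyman},
gives
\be
 \beta=\frac{4(1-1/\sqrt3)}{\sqrt{13}-1}\approx0.6488 .
\ee

Both earlier predictions are limits of Eq.~(\ref{eq:cubic}), which gives two
independent checks. For $q\to0$ we have $g=1$, and every nonzero string counts
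as one. Then $\phi=\sqrt5$, the percolation exponent of Ref.~\cite{Monthus}.
For $q\to\infty$ we have $g=0$, and an endpoint is lost once its Haldane domain
is decimated. Then $\phi=2$, the exponent of Ref.~\cite{Hyman}. The average
string order lies strictly between the two.

\begin{table}[t]
\caption{\label{tab}Exponents at the spin-1 critical point. The second row is
the limit $q\to0$ of our formulas. The last two rows are published numerical
estimates.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 &$\eta_{\st}$&$\beta$&$\eta_1$&$\eta$\\ \hline
This work&0.5635&0.6488&0.7890&$16/9$\\
Earlier SDRG~\cite{Monthus,Lin26}&0.5093&0.5864&$2/3$&$4/3$\\
tSDRG~\cite{Tsai}&0.52(3)&0.59(2)&0.70(2)&1.62(5)\\
DMRG~\cite{Lajko}&0.39(3)&--&0.69(5)&--
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Spin correlations}

We begin with the average end-to-end correlation, for any $k\ge2$. Let $f_c$ be
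the weight of an end wall $(0|c)$ that contains the marked end spin. Initially
$f_c=[s_{0c}(s_{0c}+1)]^{q/2}$. A merger attaches a decimated bond and a wall,
with weight $B_0W\,d\Gamma=d\tau$. Thus
\be
 \frac{df_c}{d\tau}=\sum_{b\ne0,c}\kappa_0(b,c)^q f_b
 \equiv(\mathsf G_1f)_c .
\ee
The two end spins can meet only in the last decimation, which forms a singlet.
The generating function of $C_1^q$ is therefore
$\int d\Gamma\,B_0\sum_cf_c^2$, where $B_0\,d\Gamma=e^{-(k-1)\tau}d\tau$.

The matrix $\mathsf G_1$ is symmetric. Let $\mu_1>\mu_2\ge\dots$ be its
eigenvalues, and $w_j$ the squared components of the initial vector along its
normalized eigenvectors. The Perron--Frobenius theorem gives $\mu_1>0$ and
$w_1>0$. Integrating up to $e^{n\tau}=1/x_0$, we find
\be
 \sum_{L\ge2}z^{L-1}N_L\,\overline{C_1^q}(L)
 =\sum_j w_j\,\frac{x_0^{-a_j}-1}{n\,a_j},
 \label{eq:C1}
\ee
with $a_j=(2\mu_j-k+1)/n$; the case $a_j=0$ is read as a limit. Here
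$N_L=\frac kn[1-(-k)^{1-L}]$ is the probability that the last inner domain is
not of type 0. It normalizes the ensemble of open chains with $L$ spins.

The right-hand side is singular only at $z=1$ and $z=-k$. Expanding about
$z=1$ gives
\be
 \overline{C_1^q}(L)\simeq\frac{w_1(n/k)^{a_1}}{k\,\GE(1+a_1)}\,L^{a_1-1},
\ee
where $\GE$ is Euler's gamma function. Hence
\be
 \eta_1(q)=\frac{2(k-\mu_1)}{n}.
 \label{eq:eta1}
\ee
For $S=1$ the only off-diagonal element is $\kappa_0(1,2)^q=(2/3)^{q/2}$, and
this is $\mu_1$. At $q=1$,
\be
 \eta_1=\frac43\Big(1-\frac1{\sqrt6}\Big)\approx0.7890 .
\ee

Next we determine the distribution of $C_1$. In a typical sample the end spins
are frozen early, and their correlation arises only in perturbation theory. For
this quantity alone we add the first-order rule of Fisher and Young~\cite{FY}.
When an end wall forms a singlet, the end spin is transferred to the next
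active wall with an amplitude proportional to $|J|/\Omega$, where $J$ is the
coupling to that wall. Let $\Lambda$ be the sum of the $\zeta$ of these
couplings over both ends. Numerical factors add only $O(\ln L)$ to $\ln C_1$,
so $-\ln C_1\simeq k\delta_0\Lambda$.

Let $E$ be the weight of the frozen block at one end, including a factor
$e^{-p\zeta}$ for each transfer. It obeys
\be
 E'=kW^2B_0E\int B\,e^{-p\zeta}d\zeta=-\frac{v'E}{v+p},
\ee
so that $E=(k+p)/(v+p)$. The generating function of
$N_L\overline{e^{-p\Lambda}}$ is then
\be
 Z=k\!\int\! W^2B_0E^2\,d\Gamma
 =k(k+p)^2\!\int\!\frac{\rho^{k-1}\,d\tau}{(v+p)^2}.
\ee
At $p=0$ this equals $kz/[(1-z)(k+z)]=\sum_Lz^{L-1}N_L$, as it must. By
Eq.~(\ref{eq:sol}), the most singular part of $(-\partial_p)^mZ$ at $p=0$ is
\be
 \frac{k^3(m+1)!}{n\,x_0^{1+m/n}}\Big(\frac n{k+z}\Big)^{m+2}
 \int_{x_0}^1\frac{x^{m/n}\,dx}{(k+x)^{m+2}} .
\ee
The remaining parts have the same form with smaller $m$, and all are analytic
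off $(-\infty,-k]\cup[1,\infty)$. For such a function, the behavior
$(1-z)^{-a}$ at $z=1$ with $a>0$ implies coefficients asymptotic to
$L^{a-1}/\GE(a)$~\cite{FO}. Therefore
\be
 \overline{\Lambda^m}\simeq\frac{nk\,(m+1)!}{\GE(1+\frac mn)}
 \Big(\frac{nL}{k}\Big)^{\frac mn}\!\int_0^1\!\frac{x^{m/n}\,dx}{(k+x)^{m+2}} .
 \label{eq:mom}
\ee
These moments satisfy Carleman's condition and so determine the limiting
distribution. For $S=1$ and $X=\Lambda/(L/6)^{1/3}$ it is
\be
 P(X)=-6X\int_0^1dt\;\mathrm{Ai}'\Big(X\,\frac{2+t^3}{3t}\Big).
 \label{eq:P}
\ee
To verify this, use the Airy integral
$\int_0^\infty X^m\mathrm{Ai}(X)\,dX=m!/[3^{1+m/3}\GE(1+m/3)]$ and substitute
$x=t^3$. The moments~(\ref{eq:mom}) follow.

Setting $k=1$ in Eq.~(\ref{eq:mom}) gives $\GE(1+m/2)(2L)^{m/2}$, the moments
of the Fisher--Young distribution, which has a Gaussian tail. The critical
distribution~(\ref{eq:P}) also starts linearly, but its tail is
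$\ln P\simeq-\frac23X^{3/2}$. Apart from the scale of $X$ it has no free
parameter, and it replaces the empirical fitting form of Ref.~\cite{Tsai}.

Finally we treat the bulk correlation. Let $F_{ac}=F_{ca}$ be the weight of a
wall $(a|c)$ with one marked spin, initially $[s_{ac}(s_{ac}+1)]^{q/2}$.
Mergers now occur on both sides:
\be
 \frac{dF_{ac}}{d\tau}=\sum_{b\ne a,c}
 \big[\kappa_a(b,c)^qF_{ab}+\kappa_c(b,a)^qF_{bc}\big].
 \label{eq:F}
\ee
This defines a symmetric, irreducible, nonnegative matrix $\mathsf G$ on
unordered pairs of types. If $\lambda$ is its largest eigenvalue, then
$F_{ac}\asymp\Gamma^\lambda$ at $z=1$. Equation~(\ref{eq:T}) becomes
\be
 T=\frac{\Gamma^{-2k}B_0}{nk}\sum_a\sum_{b,c\ne a}
 \kappa_a(b,c)^qF_{ab}F_{ac},
\ee
and so $T(\Gamma,1)\asymp\Gamma^{2\lambda-3k}$. By Eq.~(\ref{eq:conv}),
\be
 \eta(q)=\frac{2(2k-\lambda)}{n}.
 \label{eq:eta}
\ee
For $S=1$ we have $\kappa_1(0,2)=1/3$ and
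$\kappa_0(1,2)=\kappa_2(0,1)=\sqrt{2/3}$. The leading eigenvector has
$F_{01}=F_{12}$, which gives
\be
 \lambda^2-3^{-q}\lambda-2\,(2/3)^q=0 .
\ee
At $q=1$ the positive root is $\lambda=4/3$, and hence
\be
 \eta=\frac{16}{9}.
\ee
At $q=2$ it is $\lambda=1$, so that $\eta(2)=2$.

\subsection{Higher spins}

Equations~(\ref{eq:eta1}) and (\ref{eq:eta}) apply to every $\mathcal P_n$. In
an RS phase, $n=2$, there are no mergers, and they reduce to the known values
$\eta=2$ and $\eta_1=1$. For $n\ge3$ and $q=0$, the matrices $\mathsf G$ and
$\mathsf G_1$ have constant row sums $2(k-1)$ and $k-1$. This reproduces the
exponents $4/n$ and $2/n$ of Ref.~\cite{Lin26}. Every nonzero matrix element
decreases strictly with $q$, and therefore so do the leading eigenvalues. The
average correlations thus obey
\be
 \eta>4/n,\qquad \eta_1>2/n\qquad\text{for all } n\ge3 .
\ee

At the $\mathcal P_4$ point of the spin-3/2 chain, take $q=1$ and the
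normalized reflection-symmetric basis $(01)+(23)$, $(02)+(13)$, $(12)$, $(03)$.
Then
\be
 \mathsf G=\begin{pmatrix}
 0&\sqrt{3/2}&\sqrt2/3&\sqrt{10}/3\\
 \sqrt{3/2}&0&\sqrt{4/3}&\sqrt{5/3}\\
 \sqrt2/3&\sqrt{4/3}&0&0\\
 \sqrt{10}/3&\sqrt{5/3}&0&0\end{pmatrix},
\ee
while $\mathsf G_1$ has the off-diagonal elements $\sqrt{2/3}$, $\sqrt{5/9}$
and $\sqrt{5/6}$. The characteristic equations are
\begin{gather}
 54\lambda^4-315\lambda^2-252\lambda+20=0,\nonumber\\
 18\mu^3-37\mu-20=0 .
\end{gather}
Their largest roots give $\eta\approx1.632$ and $\eta_1\approx0.674$, in place
of $1$ and $1/2$.

The exponents depend on the wall spins as well as on $n$. The $\mathcal P_3$
point reported for the undimerized spin-2 chain~\cite{Lin23} involves the types
$0,2,4$. There $\kappa_2(0,4)=1/2$ and $\kappa_0(2,4)=\sqrt3/2$, so
$\lambda=3/2$ and $\mu_1=\sqrt3/2$. It has $\eta=5/3$ and
$\eta_1=(4-\sqrt3)/3$, although its energy--length scaling and $\nu$ are those
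of the spin-1 critical point.

\section{Summary and discussion}

We have solved the SDRG flow of the spin and string operators at the spin-1
critical point. The average correlations have the exponents $\eta=16/9$,
$\eta_1=\frac43(1-1/\sqrt6)$ and $\eta_{\st}=\frac43(1-1/\sqrt3)$. The
exponents of Refs.~\cite{Monthus,Lin26} remain correct for the cluster
probabilities that were calculated there. Each moment has its own exponent, as
at random classical critical points~\cite{Ludwig} and unlike in the RS phase.

The published data do not confirm the new values. The estimate
$\eta=1.62(5)$~\cite{Tsai} lies between $4/3$ and $16/9$, nearer to the latter.
The other estimates in Table~\ref{tab} are nearer to the older predictions, as
are the spin-3/2 estimates $\eta\approx1.16$ and
$\eta_1\approx0.5$~\cite{Lin26}. Two points limit this comparison. First,
Ref.~\cite{Tsai} used $\eta_{\st}=0.5093$ both in locating $\delta_c$ and in
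the extrapolation leading to $\beta$, so those two entries are not independent
tests. Second, corrections to the fixed point are of relative order
$1/\Gamma\sim L^{-1/n}$. This is still $0.16$ for $n=3$ and $L=256$, and $0.18$
for $n=4$ and $L=1024$. A slow crossover may account for the differences, but
we have not shown that it does.

A ratio of moments provides a direct test. If correlations within a cluster
were of order one, $\overline{C^2}/\overline C$ would tend to a constant. At
the spin-1 critical point we predict instead
\be
 \overline{C^2}(r)\big/\overline C(r)\sim r^{-2/9}.
\ee
This ratio can be formed from the same tSDRG samples as the average itself.

\appendix
\section{Distance between marks that meet}

We prove Eq.~(\ref{eq:conv}). Consider the pairs that meet at scale $\Gamma$,
with probabilities proportional to their contributions to $T(\Gamma,1)$. Let
$\ell$ be the length of the whole block in Eq.~(\ref{eq:T}), and $\ell_0$ the
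length of the decimated bond between the marks. Then $\ell_0\le r\le\ell$, and
the product form gives
\be
 \e{z^{\ell}}=\frac{T(\Gamma,z)}{T(\Gamma,1)},\qquad
 \e{z^{\ell_0}}=\Gamma^kB_0(\Gamma,z).
\ee
Put $\epsilon=(1-z)\Gamma^n$. Below, $\epsilon_0$, $A_1$ and $A_2$ are positive
constants independent of $\Gamma$.

\emph{Large distances.} Let $z$ be complex with $|\epsilon|\le\epsilon_0$. As
long as $|\rho|\le2\Gamma$, Eq.~(\ref{eq:rho}) gives $\rho'=1+O(\epsilon)$ and
hence $\rho=\Gamma[1+O(\epsilon)]$. For small $\epsilon_0$ the condition on
$|\rho|$ therefore never fails. It follows that $y$, $v$, $W$ and $B_0$ are
analytic in $z$ and equal their values at $z=1$ times $1+O(\epsilon)$.

Since $\tau=\ln\Gamma+O(\epsilon)$, Eq.~(\ref{eq:F}) gives
$F=O(\Gamma^\lambda)$. The matrix in Eq.~(\ref{eq:h}) differs from its value at
$z=1$ by a term whose norm has integral $O(\epsilon)$ over $\ln\Gamma$. So
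$h_j=O(\Gamma^\phi)$ by Gronwall's inequality. In both cases
$|T(\Gamma,z)|\le A_1T(\Gamma,1)$.

A power series with nonnegative coefficients converges up to its first
singularity on the positive axis (Pringsheim's theorem). We may thus apply
Markov's inequality to $z^\ell$ at $z=1+\epsilon_0/(2\Gamma^n)$, which gives
\be
 \mathrm{Prob}(r\ge t\,\Gamma^n)\le A_1e^{-A_2t}.
 \label{eq:up}
\ee

\emph{Small distances.} Let $0<z<1$ and $\Gamma_*=(1-z)^{-1/n}$. Weights
increase with $z$, so $y\le1/\Gamma$, and Eq.~(\ref{eq:ode}) gives
$v\ge k/\Gamma$. Moreover $(k+x)/n\ge x^{1/n}$, so Eq.~(\ref{eq:sol}) gives
$v\ge(k+z)x_0^{1/n}\ge k/\Gamma_*$. We integrate $B_0'=-vB_0$ with the first
bound below $\Gamma_*$ and the second above it:
\be
 \e{z^{\ell_0}}\le\Big[\frac{\Gamma}{\Gamma_*}\,e^{1-\Gamma/\Gamma_*}\Big]^k,
 \qquad\Gamma\ge\Gamma_* .
\ee
For $2\le t\le\Gamma^n$ choose $1-z=t/(2\Gamma^n)$. Then $z^{\ell_0}\ge1/2$
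whenever $r\le\Gamma^n/t$. After adjusting the constants,
\be
 \mathrm{Prob}(r\le\Gamma^n/t)\le A_1e^{-A_2t^{1/n}} .
 \label{eq:low}
\ee
The bound is trivial for $t<2$, and for $t>\Gamma^n$ the probability is zero.

The sum in Eq.~(\ref{eq:conv}) equals
\be
 \int_1^\infty d\Gamma\;T(\Gamma,1)\,\mathrm{Prob}(r_0\le r\le Kr_0).
\ee
Fix $t$ so large that both tail bounds are below $1/4$, and set $K=2t^2$. For
$tr_0\le\Gamma^n\le2tr_0$ the probability exceeds $1/2$. This range alone
contributes at least a constant times $r_0^{1-\theta}$. For the upper bound,
use Eq.~(\ref{eq:up}) when $\Gamma^n<r_0$ and Eq.~(\ref{eq:low}) when
$\Gamma^n>Kr_0$. Rescaling $\Gamma$ by $r_0^{1/n}$ leaves $r_0^{1-\theta}$
times a convergent integral. This proves Eq.~(\ref{eq:conv}).

\end{document}
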